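\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Light neutralino in the MSSM: A keV window opened by the gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exclusion of light thermal neutralino dark matter in the minimal
supersymmetric standard model (MSSM) assumes that entropy is conserved,
although the decay of the gravitino can violate this. We remove the
assumption. For any mass and abundance of an unstable gravitino, the
relic density constraint on a neutralino of 10 GeV or more is relaxed by
less than 4\%. At much smaller masses the outcome is reversed. A Bino of
15--100 keV that starts in thermal equilibrium can be all of the dark
matter, with no diluting field other than the gravitino.
\end{abstract}

\section{Introduction}
The abundance of Dark Matter (DM) is known to one per cent,
$\Omega h^2=0.12$~\cite{Planck}, while its mass is unknown. The lightest
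neutralino of the minimal supersymmetric standard model (MSSM) is a
standard candidate, and laboratory data allow it to be arbitrarily
light~\cite{Dreiner}. Its mass is restricted only when the relic density
is taken into account. In this way Calibbi, Ota and Takanishi found that
early LHC data disfavour the 10 GeV neutralino suggested by DAMA/LIBRA
and CoGeNT~\cite{COT}. Later studies included light
staus~\cite{CLOT,Barman}, and for heavy sfermions and real parameters the
LZ data now close the $Z$ and Higgs resonances as well~\cite{Bao}. At the
other end, a hot relic must be lighter than about 1 eV and can be only a
small part of DM~\cite{Dreiner}.

These results assume that entropy is conserved after freeze-out. The known
way around them is a late-decaying scalar outside the MSSM, which reheats
the universe to a very low temperature~\cite{Gelmini}. Profumo noted that
even keV neutralinos are then conceivable~\cite{Profumo}. The latest
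analysis of this kind forbids decays of the scalar into neutralinos and
reaches down to 22--27 MeV for higgsinos below 2 TeV~\cite{BSS}.

Local supersymmetry already contains a late-decaying particle, the
gravitino, which can dominate the universe~\cite{Weinberg,Allahverdi,Jeong}.
Dilution is a familiar way to obtain keV DM~\cite{Baltz}, and heavy
gravitinos have been listed among its possible sources~\cite{Schutz}. The
obstacle is R-parity, which puts a neutralino into \emph{every} decay.
Weak-scale neutralinos are then easily overproduced~\cite{Allahverdi}, a
problem that has motivated lighter relics such as the
axino~\cite{Nakamura}. Very light neutralinos carry away up to half of the
energy as hot radiation (cf.~\cite{Hanussek}). For free-streaming decay
products, Nemev\v{s}ek and Zhang found that the branching ratio of a
diluting particle into DM must be small~\cite{NZ}.

We obtain two results. First, we derive a lower bound on the relic
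density that holds for all gravitino masses and abundances. It extends the
exclusions of Refs.~\cite{COT,CLOT,Barman,Bao} to all these cosmologies.
Second, we show that the exclusion fails for a Bino of 15--100 keV, up to
three orders of magnitude below the masses reached in Ref.~\cite{BSS}. The
hot Binos lose their energy to the plasma through a selectron, a process
studied for weak-scale neutralinos in Ref.~\cite{Hisano}. The same
interaction creates new Binos, and the main task is to show that it can
cool the former without overproducing the latter. All derivations are
analytic.

\section{Light neutralino in the MSSM with a heavy gravitino}
Can the gravitino save a neutralino that decouples with too large an
abundance? Besides the MSSM parameters, which fix the neutralino mass
$m_\chi$ and its annihilation cross-section $\langle\sigma v\rangle$, the
answer depends on
\begin{align}
m_{3/2},\qquad Y_{3/2}=N/S_0 ,
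\end{align}
where $N$ is the comoving number of gravitinos and $S_0$ is the comoving
entropy before their decay. We assume that R-parity is conserved, that the
MSSM plasma starts in equilibrium, and that the gravitino is
non-relativistic when it decays. We also assume that no other particle,
including those of the supersymmetry breaking sector, releases entropy.
The width is~\cite{Moroi}
\begin{align}
\Gamma=\frac{c\,m_{3/2}^3}{384\pi M_P^2},\qquad
M_P=2.435\times10^{18}\ \text{GeV},
\label{eq:width}
\end{align}
where each light vector multiplet adds 12 to $c$ and each light chiral
multiplet adds 1. A light neutralino is mostly Bino, so $c\geq12$. We use
the variables
\begin{align}
\theta=\sqrt{\Gamma M_P},\qquad y=\Gamma t ,
\end{align}
and the relation $\Omega h^2=2.74\times10^8\,Y m_\chi/\text{GeV}$, with
$Y$ the number of neutralinos per unit entropy.

The total pressure lies between $0$ and $\rho/3$, so that
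$3/2\leq d(1/H)/dt\leq2$. The scale factor $a$ and the total density
$\rho$ therefore obey
\begin{align}
\frac{1}{2y}\leq\frac{d\ln a}{dy}\leq\frac{2}{3y},\qquad
\frac{3\theta^4}{4y^2}\leq\rho\leq\frac{4\theta^4}{3y^2}.
\label{eq:H}
\end{align}
The energy of the radiation made in decays, divided by that of the
remaining gravitinos, is
\begin{align}
r(y)=\int_0^y dx\,e^{y-x}\,\frac{a(x)}{a(y)} .
\label{eq:r}
\end{align}
For $a\propto y^p$ this equals $\sum_{n\geq1}y^n/[(p+1)\cdots(p+n)]$, and
by Eq.~\eqref{eq:H} the true value lies between those for $p=2/3$ and
$p=1/2$. A term-by-term comparison with $\sum(3y/5)^n/n!$ and
$\sum(2y/3)^n$ gives
\begin{align}
1-e^{-3y/5}\leq\frac{r}{1+r}\leq\min\left(\frac{2y}{3},1\right).
\label{eq:share}
\end{align}
Mass thresholds in the plasma slow the redshift and only increase $r$.

We begin with neutralinos in the GeV range and adopt the usual Boltzmann
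equations, in which the decay products thermalize. Let $S=sa^3$ be the
comoving entropy and $\lambda=\dot S/S$. Each decay supplies the entropy
$m_{3/2}/T$ and at least one neutralino. Hence $Z=1/Y$ satisfies
\begin{align}
\dot Z\leq\lambda Z\left(1-\frac{T}{m_{3/2}}Z\right)
+s\langle\sigma v\rangle\left(1-Y_{\rm eq}^2Z^2\right).
\label{eq:Z}
\end{align}
Let $Z_{\rm st}(T)$ be the standard solution without gravitinos. Resonances
and coannihilation are allowed. Our only condition on the cross-section is
\begin{align}
\left|d\ln Z_{\rm st}/d\ln s\right|\leq10 .
\label{eq:slope}
\end{align}
In equilibrium this slope is below $m_\chi/3T$ for a non-relativistic
particle, so the condition says that freeze-out sets in before
$m_\chi/T=30$. The usual value is 25 or less.

If the gravitino lives longer than 0.1 s, nucleosynthesis limits its
abundance so strongly that its entropy release is
negligible~\cite{KKMT}. We may thus take $\theta\geq4$ MeV, for which
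Eq.~\eqref{eq:width} gives
$\theta/m_{3/2}\geq2.5\times10^{-8}(\theta/4\ \text{MeV})^{1/3}$.
For $y\geq10$, Eqs.~\eqref{eq:H} and \eqref{eq:r} give
$r\geq0.9\,e^yy^{-2/3}$. Since $d\ln S/dy\leq1/r$, the decays after $y=10$
raise $\ln S$ by less than $3\times10^{-4}$. At $y=10$ radiation dominates,
and Eq.~\eqref{eq:H} yields $T\geq0.21\,(11/g_*)^{1/4}\theta$. If
$\theta\leq40$ MeV, the same equation gives $T<10$ MeV and so $g_*<11$.
Otherwise $(\theta/4\ \text{MeV})^{1/3}>10^{1/3}$, which exceeds
$(g_*/11)^{1/4}$ even for the full MSSM value $g_*=228.75$. The
temperature never rises~\cite{ST}, so in all cases
\begin{align}
T/m_{3/2}\geq Y_*\equiv5\times10^{-9}\qquad\text{for}\quad y\leq10 .
\end{align}

Set $Z_1=121/(40Y_*)=6.05\times10^8$, and define $T_1$ by
$Y_{\rm eq}(T_1)=1/Z_1$. Let $\tilde Z=0$ for $T>T_1$ and
$\tilde Z=Z_{\rm st}(T)$ for $T\leq T_1$, and consider $W=Z-\tilde Z$.
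Initially $W<Z_1$, and at $T_1$ it jumps downwards. Suppose that
$W\geq Z_1$ at some time. Above $T_1$ the last term of Eq.~\eqref{eq:Z} is
then non-positive. Below $T_1$ the function $Y_{\rm eq}$ decreases and the
standard abundance stays above it, so that
$P\equiv s\langle\sigma v\rangle(1-Y_{\rm eq}^2Z_{\rm st}^2)\geq0$. The
last term of Eq.~\eqref{eq:Z} is at most $P$. Moreover,
$-dZ_{\rm st}/d\ln s=P/3H_{\rm st}$, and $H\geq H_{\rm st}$ at equal
temperature. Along the true history we thus have
\begin{align}
\frac{dZ_{\rm st}}{dt}=(3H-\lambda)\frac{P}{3H_{\rm st}}
\geq P-10\lambda Z_{\rm st}.
\end{align}
In both temperature ranges it follows that
\begin{align}
\dot W\leq\lambda\left(11Z-10W-\frac{T}{m_{3/2}}Z^2\right)
\qquad\text{whenever}\quad W\geq Z_1 .
\label{eq:W}
\end{align}
For $y\leq10$ the bracket is at most $121/(4Y_*)-10W=10(Z_1-W)$, so $W$
cannot rise above $Z_1$. Afterwards the bracket is at most
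$11Z_{\rm st}(\infty)+W$, and $\int\lambda\,dt<3\times10^{-4}$. The final
value therefore obeys $Z\leq1.004\,(Z_{\rm st}+Z_1)$. This is our first
result:
\begin{align}
\boxed{\ \frac{1}{\Omega h^2}\leq\frac{1.004}{\Omega_{\rm st}h^2}
+\frac{2.3\ \text{GeV}}{m_\chi}\qquad
\text{for all $m_{3/2}$ and $Y_{3/2}$.}\ }
\label{eq:nogo}
\end{align}
The requirement $\Omega h^2\leq0.12$ implies $\Omega_{\rm st}h^2\leq0.124$
for $m_\chi\geq10$ GeV, and $\Omega_{\rm st}h^2\leq0.17$ for
$m_\chi\geq1$ GeV. A subdominant neutralino above 10 GeV keeps more than
96\% of its standard density, and hence of its direct detection signal.
Up to these margins, every parameter point rejected in
Refs.~\cite{COT,CLOT,Barman,Bao} for overabundance or for too large a
scattering rate remains excluded.

Next, we turn to small masses, where Eq.~\eqref{eq:nogo} gives no
restriction. Consider the spectrum
\begin{align}
15\ \text{keV}\leq m_\chi\leq100\ \text{keV},\qquad
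m_{\tilde e_R}\simeq2.7\ \text{TeV},\qquad
m_{3/2}=400\ \text{TeV},
\label{eq:spectrum}
\end{align}
with all other superpartners and the heavy Higgs bosons near
$\tilde m=4\times10^8$ GeV. The neutralino is a pure Bino. We have $c=13$,
a gravitino lifetime of 5.7 ms, and $\theta=16.83$ MeV. Thermal scattering
after inflation produces
$Y_{3/2}\sim5\times10^{-13}(\tilde m/m_{3/2})^2(T_R/10^{10}\ \text{GeV})$~\cite{BBP}.
The values used below, $4\times10^{-6}\lesssim Y_{3/2}\leq10^{-3}$,
correspond to reheating temperatures $T_R$ of order $10^{11}$--$10^{13}$ GeV.

These Binos are not in kinetic equilibrium, so we follow their collisions
explicitly. Selectron exchange gives the operator
$\frac12G\,(\bar\chi\gamma^\mu\gamma_5\chi)(\bar e\gamma_\mu P_Re)$ with
$|G|=g'^2/m_{\tilde e_R}^2$. The contact form is adequate, because even
the fastest Binos collide at
$\hat s\sim3m_{3/2}T\ll m_{\tilde e_R}^2$. We fix the selectron mass in
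Eq.~\eqref{eq:spectrum} by
\begin{align}
\Lambda\equiv G^2m_{3/2}\theta^2M_P=9\times10^4,\qquad
\text{i.e.}\quad|G|=1.8\times10^{-8}\ \text{GeV}^{-2}.
\end{align}
A Bino of given helicity scatters on $e_R^-$ and on its antiparticle, with
squared amplitudes $4G^2\hat s^2$ for one and $4G^2\hat u^2$ for the other.
At energy $E\gg T$ it loses the fraction $-\hat t/\hat s$. Weighted with
this fraction, the two cross-sections add up to
$(\frac12+\frac1{12})G^2\hat s/4\pi$. The crossed process
$e_R^-e_L^+\to\chi\chi$ has $\sigma=G^2\hat s/12\pi$. Both thermal averages
contain $\langle(1-\cos\vartheta)^2\rangle=4/3$, where $\vartheta$ is the
collision angle. The mean energy loss and the rate of Bino creation per
volume are then
\begin{align}
\frac{dE}{dt}=-\frac{7}{18\pi}G^2\rho_eE^2,\qquad
R=\frac{4}{9\pi}G^2\rho_e^2,\qquad
\rho_e=\frac{7\pi^2}{240}T^4 .
\label{eq:rates}
\end{align}

We divide the relic Binos into three groups by their origin:
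\begin{itemize}
\item {\bf Group I:} Binos of thermal origin that are present at
$y=0.01$. These are the diluted equilibrium relics.
\item {\bf Group II:} Binos created by the plasma after $y=0.01$.
\item {\bf Group III:} Binos from gravitino decay. There is one per decay,
with initial energy at most $m_{3/2}/2$, also when the decay proceeds
through the selectron.
\end{itemize}
Let $S_f$ be the final entropy. We suppose for now, and verify below, that
\begin{align}
S_0/S_f\leq6.04\times10^{-3}.
\label{eq:dil}
\end{align}

Define $A$ by $a^3=A^3m_{3/2}N/\theta^4$. The densities of the gravitinos
and of all radiation, including Group III, are
\begin{align}
\rho_{3/2}=\theta^4\frac{e^{-y}}{A^3},\qquad
\rho_{\rm rad}=\theta^4\frac{u_0+u(y)}{A^4},\qquad
u(y)=\int_0^y dx\,A\,e^{-x},
\label{eq:bg}
\end{align}
where $u_0$ describes the original plasma. Here we treat the plasma at
$y\geq0.01$ as radiation with $g_*=10.75$. Muons and pions raise $g_*$ to
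at most 16 at $y=0.01$ ($T<60$ MeV), 12 at $y=0.1$ ($T<23$ MeV) and 11 at
$y=1$. Their effect on the expansion during the main decay era is at the
per cent level, and we neglect it. They also reduce the share of $\rho_e$
in the plasma energy. We allow for this by using the upper limit $7/86$
for this share at all times, and the lower limit $7/96$ for $y\geq0.1$.
The electron mass matters only at $y\gg100$ and is neglected.

The Friedmann equation gives $d(A^{3/2})/dy\geq(\sqrt3/2)e^{-y/2}$. With
$U=u_0+u(\infty)$ we obtain
\begin{align}
A\geq3^{1/3}(1-e^{-y/2})^{2/3},\qquad
U\geq\tfrac{9}{20}\,3^{1/3}=0.649 .
\label{eq:Ulow}
\end{align}
In particular $A(1)>0.77$, so Eq.~\eqref{eq:H} implies
$A\geq0.77\min(y^{2/3},y^{1/2})$. For upper limits, note that
$\rho A^4/\theta^4=Ae^{-y}+u+u_0$ increases towards $U$ and never exceeds
$A+u_0$. Equation~\eqref{eq:H} then gives
\begin{align}
A^4\leq\tfrac43\,y^2\min(U,\,A+u_0).
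\label{eq:Aup}
\end{align}
Thus $U-u_0\leq0.953\,U^{1/4}$. Since
$u_0/U\leq(S_0/S_f)^{4/3}$, we find $U<0.95$ and $u_0<1.1\times10^{-3}$.

Consider the Binos of Group III born at a given time, and let
$q=A\langle E\rangle/m_{3/2}$ be their mean comoving energy. At least half
of all radiation is in the plasma, because each decay deposits at least
half of its energy there. Using
$\langle E^2\rangle\geq\langle E\rangle^2$ and Eqs.~\eqref{eq:H},
\eqref{eq:share} and \eqref{eq:rates}, we have for $y\geq0.1$
\begin{align}
\frac{d}{dy}\frac1q\geq\frac{7\Lambda}{18\pi}\cdot\frac{7}{96}\cdot
\frac12\cdot\frac{3\,(1-e^{-3y/5})}{4y^2A}.
\end{align}
The loss formula fails at $E\sim T$, but Binos of that energy hold a
negligible fraction, of order $T/m_{3/2}$, of the total. By
Eq.~\eqref{eq:H}, $\int_y^\infty dx/(x^2A)\geq3/(5yA(y))$. Binos born at
$y\geq0.1$ therefore end with
\begin{align}
q_\infty\leq\frac{493}{\Lambda}\,\frac{yA(y)}{1-e^{-3y/5}}
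\leq\frac{493}{\Lambda}\,A(y)\left(\frac53+\frac y2+\frac{y^2}{20}\right),
\label{eq:q}
\end{align}
where we used $x/(1-e^{-x})\leq1+x/2+x^2/12$. Their final share of the
radiation is $\delta=U^{-1}\int dy\,e^{-y}q_\infty$. With the weight
$Ae^{-y}$, partial integration and Eq.~\eqref{eq:H} give
$\langle y\rangle\leq5/3$ and $\langle y^2\rangle\leq40/9$. The bracket in
Eq.~\eqref{eq:q} thus averages to at most $49/18$. Binos born earlier obey
the bound for $y=0.1$, and by Eqs.~\eqref{eq:Ulow} and \eqref{eq:Aup} they
add at most $0.09$ to this number. Hence
\begin{align}
\delta\leq\frac{1390}{\Lambda}<0.016,\qquad
\Delta N_{\rm eff}=\frac{43}{7}\,\frac{\delta}{1-\delta}<0.1 .
\label{eq:Neff}
\end{align}
Without cooling one would have $\delta\simeq1/2$ and
$\Delta N_{\rm eff}\simeq6$. The final entropy now follows:
\begin{align}
S_f=\frac43\left(\frac{10.75\,\pi^2}{30}\right)^{1/4}
[(1-\delta)U]^{3/4}\,\frac{m_{3/2}N}{\theta},\qquad
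\frac{N}{S_f}\leq3.23\times10^{-8}.
\label{eq:Sf}
\end{align}

The price of the cooling is Group II. Dropping inverse reactions, which
only reduce its number, we get
\begin{align}
N_{\rm II}\leq\frac{4}{9\pi}\left(\frac7{86}\right)^2\Lambda N I,\qquad
I=\int_{0.01}^\infty dy\,\frac{(u+u_0)^2}{A^5}.
\label{eq:NII}
\end{align}
Equations~\eqref{eq:H} and \eqref{eq:share} give
\begin{align}
\frac{u}{A^4}\leq\frac{4}{3y^2}\min\left(\frac{2y}3,1\right),\qquad
\frac uA\leq\frac{1}{\sqrt y}\int_0^ydx\,\sqrt x\,e^{-x}.
\label{eq:u}
\end{align}
Multiplying these and exchanging the order of integration, we bound the
$u^2$ term of $I$ by
\begin{align}
\frac43\left[\frac43\left(1-e^{-3/2}\right)
-\frac89\sqrt{\frac23}\;\gamma\!\left(\tfrac32,\tfrac32\right)
+\frac23E_1\!\left(\tfrac32\right)\right]=0.948 ,
\end{align}
where the incomplete gamma function equals $0.5392$ and the exponential
integral equals $0.1000$. By Eq.~\eqref{eq:u} and the lower limit on $A$,
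the other two terms are at most $74\,u_0$ and $7.4\times10^4u_0^2$. Thus
$I\leq1.12$ and
\begin{align}
N_{\rm II}\leq95\,N .
\label{eq:95}
\end{align}

It remains to show that the observed density is reached. The creation rate
per equilibrium Bino is $R/n_{\rm eq}=0.064\,G^2T^5$. At $T=5$ GeV it
exceeds $100H$ for every $Y_{3/2}\leq10^{-3}$. The Binos are then in
equilibrium, with $Y=0.4165/g_{*s}$ and $g_{*s}\leq86.25$. Their comoving
number cannot fall below this value later, since $aT$ only grows.
Therefore
\begin{align}
N_{\rm I}\geq4.83\times10^{-3}\,S_0 ,
\label{eq:NI}
\end{align}
and for $Y_{3/2}\to0$ we have $\Omega h^2>19$ throughout the mass range.

Now take $Y_{3/2}=10^{-3}$, for which Eq.~\eqref{eq:dil} holds by a wide
margin. At $T=0.3$ GeV one has $g_{*s}\simeq50$~\cite{lattice}, and the
entropy has grown by less than 4\%. The Bino number is then at most its
equilibrium value, which is below $0.009\,S_0$. Between this time and
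$y=0.01$, split $\rho_e$ into its adiabatic value and the excess due to
decay heat, and use $(x_1+x_2)^2\leq2x_1^2+2x_2^2$.
(i) For the adiabatic part, $R/(n_{\rm eq}H)\leq0.014$ at 0.3 GeV. Later
$Ra^3/H$ falls as $a^{-7/2}$, up to a factor of at most
$(50/10.75)^{8/3}$ from the change of $g_{*s}$. This part adds less than
$0.005\,S_0$.
(ii) The heat per comoving volume is at most $y\,m_{3/2}N$. By
Eq.~\eqref{eq:H} it contributes as in Eq.~\eqref{eq:NII}, with $I$
replaced by $2\int_0^{0.01}\frac43e^y\,dy$. This part adds less than $3N$.
Since $S_0=10^3N$, we have $N_{\rm I}\leq17N$. The three groups together
contain at most $113N$ Binos, and Eq.~\eqref{eq:Sf} gives
$\Omega h^2<0.11$ for all $m_\chi\leq100$ keV.

The abundance is continuous in $Y_{3/2}$, so some intermediate value gives
$\Omega h^2=0.12$, that is, $m_\chi Y=0.437$ eV. At this value
Eq.~\eqref{eq:NI} implies Eq.~\eqref{eq:dil} for $m_\chi\geq15$ keV, and
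all the bounds above apply. This is our second result. \emph{For every
mass in Eq.~\eqref{eq:spectrum} there is a gravitino abundance for which}
\begin{align}
\boxed{\ \Omega h^2=0.12,\quad\Delta N_{\rm eff}<0.1,\quad
f_{\rm II}\leq0.71\,\frac{m_\chi}{100\ \text{keV}},\quad
f_{\rm III}\leq0.0074\,\frac{m_\chi}{100\ \text{keV}},\ }
\label{eq:window}
\end{align}
\emph{where $f_{\rm II}$ and $f_{\rm III}$ are the fractions of DM in
Groups II and III.}

Finally, we compare this solution with observations. For structure
formation we use the customary matching of mean momenta, applied to each
group separately. This is an approximation and not a likelihood fit. A
population with mean momentum $3.15\,\xi T_\nu$, where $T_\nu$ is the
neutrino temperature, moves like standard thermal warm DM of mass
\begin{align}
m_w=(m_\chi/\xi)^{3/4}(11.3\ \text{eV})^{1/4}.
\end{align}
Group I is no hotter than the plasma at $y=0.01$. There
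Eq.~\eqref{eq:Aup} gives $A<0.052$ and hence $u<3.5\times10^{-4}$, so that
$\xi^4\leq(S_0/S_f)^{4/3}+u/[(1-\delta)U]$ and $\xi\leq0.202$. This means
$m_w\geq8.2\ \text{keV}\,(m_\chi/15\ \text{keV})^{3/4}$, above the
Lyman-$\alpha$ limit of 5.7 keV~\cite{Irsic}.

Group II is created with mean energy $4.11\,T$, because the rate weights
each electron with its energy. This gives
$m_w\geq2.0\ \text{keV}\,(m_\chi/15\ \text{keV})^{3/4}$. The
Lyman-$\alpha$ forest allows warm fractions of 0.35, 0.50 and 0.67 for
$m_w=2$, 3 and 4 keV~\cite{mixed}. The corresponding upper limits from
Eq.~\eqref{eq:window} are 0.11, 0.19 and 0.27. Above $m_\chi\simeq60$ keV
this group is cold enough to be all of DM.

Group III is hot, but it makes up at most 0.11--0.74\% of DM across the
window. Planck allows $\Delta N_{\rm eff}\simeq0.24$ and a sterile neutrino
fraction of about 6\%~\cite{Planck}. The galaxy clustering limit on a hot
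secondary component is roughly one per cent~\cite{NZ}.

The gravitino lifetime corresponds to a decay temperature of 9 MeV in the
convention of Ref.~\cite{Hasegawa}, where nucleosynthesis is found to
require 4--5 MeV. We estimate that Bino collisions below $T=1$ MeV pass no
more than about $10^{-4}$ of the plasma energy to electrons, and we neglect
their effect on the light elements. The selectron is beyond the reach of
the LHC and above the SN1987A limit of 1.2 TeV~\cite{SN}. The flavour
observables and heavy Higgs searches used in Ref.~\cite{COT} give no
constraint at this value of $\tilde m$, and the measured Higgs mass is
obtained for $\tan\beta$ close to one~\cite{Bagnaschi}.

\section{Conclusions}
We have studied light thermal neutralino DM without assuming that the
gravitino leaves the entropy unchanged. Equation~\eqref{eq:nogo} shows that
no choice of gravitino mass or abundance revives the 10 GeV neutralino or
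the resonance regions. Equation~\eqref{eq:window} shows that the exclusion
does not extend down to the hot relic bound. A Bino of 15--100 keV can be
all of DM in the MSSM with its gravitino, after reheating to a high
temperature.

The solution is an existence result and is not natural. The Bino,
selectron and Higgs masses are tuned against the scale $\tilde m$, and the
baryon asymmetry must be generated large enough to survive the dilution.
The edges of our window follow from conservative inequalities and are not
sharp. In particular, masses between 0.1 MeV and about 0.3 GeV are not
decided here. The scenario gives no observable direct detection signal,
but it relies on a slepton near the TeV scale. From
Eq.~\eqref{eq:rates} we estimate that, at the gravitino mass chosen here,
cooling is lost altogether for $m_{\tilde e_R}\gtrsim15$ TeV. Future
colliders and better limits on warm and hot DM can therefore test it.

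\end{document}
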